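\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathbb G}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\err}{\mathrm{err}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Gibbs measures and white noise: the phase diagram]
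{The complete phase diagram for the interpolation of Gibbs measures with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all weak limits, as $\beta\to0$, of the measures on the circle with formal density
$$\ind_{\{\int|u|^2\le K\beta^{-1/2}\}}
\exp\Big(\s\beta^{\frac p2-1}\int|u|^p-\frac12\int|u|^2-\frac\beta2\int|u_x|^2\Big),$$
for every $2<p<6$, every $K>0$ and every coupling $\s=\s_\beta\ge0$.
The limit is a white noise, a white noise plus a Dirac mass, a mixture of these two, or zero.
Forlano, Oh, Okamoto and Tolomeo recently treated $p=4$ with $\s$ fixed and different from a threshold $\s_*$.
We show that at $\s=\s_*$ the Dirac mass is present if and only if $p\ge4$, and that the two phases coexist in a shifted window of width $\beta^{1/2}$.
For $p>3$ and bounded coupling we compute the partition function up to a factor $1+o(1)$.
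As an application, we identify the limit of the measures of Oh, Quastel and Valk\'o for all $2<p<6$ and $K>0$. For $p>4$ it is not white noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The interpolating measures and their limits}

Let $\xi$ be the $\R^d$-valued Gaussian white noise on $\T=\R/\mathbb Z$, normalized by
$\E e^{i\jb{f,\xi}}=e^{-\frac12\|f\|_{L^2}^2}$.
Here $d=1$ (real fields) or $d=2$ (complex fields, $\R^2=\mathbb C$).
Let $\Pi$ be either the identity or the projection onto mean zero distributions, and set $\mm=0$ or $\mm=1$ accordingly.
All four cases are treated together.

Let $P_\beta$ be the law of $(1-\beta\partial_x^2)^{-1/2}\Pi\xi$.
For $2<p<6$, $K>0$ and $\s\ge0$, define
\begin{equation}\label{Q}
dQ_{\beta,\s}=Z_{\beta,\s}^{-1}\,\ind_{\{\int_\T|u|^2\le K\beta^{-1/2}\}}\,
e^{\s\beta^{p/2-1}\int_\T|u|^p}\,dP_\beta .
\end{equation}
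The constant $Z_{\beta,\s}$ is finite by \cite{LRS,B}.
The measures of Oh, Quastel and Valk\'o \cite{OQV} correspond to $d=\mm=1$ and $\s=\beta^{2-p/2}$, so we allow $\s$ to depend on $\beta$.
Throughout,
\[L=\beta^{-1/2},\qquad \alpha=\tfrac2{p-2}.\]

The limits are described by the soliton
\[
R_{\ka,\s}(x)=\Big(\frac{\ka^2}{2\s}\Big)^{\alpha/2}\sech^\alpha\Big(\frac{\ka x}\alpha\Big),
\qquad -R''+\ka^2R=p\s R^{p-1}\ \text{ on }\R .
\]
Its mass $m(\ka,\s)=\int_\R R_{\ka,\s}^2$ is a constant multiple of $\s^{-\alpha}\ka^{2\alpha-1}$. Put
\[
h(\ka)=m(\ka,\s)+\frac d{2\ka},\qquad \ka_0=\max\Big(1,\frac d{2K}\Big).
\]
Let $\ka_*$ be the larger root of
\begin{equation}\label{quad}
(6-p)K\ka^2-4d\ka=(p+2)(K\ka_0^2-d\ka_0),
\end{equation}
and let $\s_*$ be the value of $\s$ for which $h(\ka_*)=K$.
For $\s$ in a neighborhood of $[\s_*,\infty)$, the equation $h(\ka)=K$ has a largest root $\ka_1=\ka_1(\s)$, and $\ka_1>\ka_0$, $h'(\ka_1)>0$ (Lemma \ref{LEM:var}).
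The two phases are
\[
Q^{\rm w}=\mathrm{Law}\big(\ka_0^{-1}\Pi\xi\big),\qquad
Q^{\rm s}_\s=\mathrm{Law}\big(\Pi(\ka_1^{-1}\xi+A\,\omega\,\dl_{x_0})\big),
\qquad A=\int_\R R_{\ka_1,\s}.
\]
Here $x_0$ is uniform on $\T$, $\omega$ is uniform on the unit sphere $\mathbb S$ of $\R^d$, and $\xi,x_0,\omega$ are independent.
Finally, let $r_*=\|R_{\ka_*,\s_*}\|_{L^p(\R)}$.

\begin{theorem}\label{thm1}
Let $2<p<6$, $K>0$ and $s<-\frac12$. There is a function $\s_c(\beta)$, tending to $\s_*$ as $\beta\to0$, with the following property.
If $\s_\beta\to\s\in[0,\infty]$ as $\beta\to0$, then $Q_{\beta,\s_\beta}$ converges weakly on $H^s(\T)$ to
\begin{itemize}
\item[(i)] $Q^{\rm w}$, if $\s<\s_*$;
\item[(ii)] $Q^{\rm s}_\s$, if $\s_*<\s<\infty$;
\item[(iii)] the point mass at $u=0$, if $\s=\infty$;
\item[(iv)] $\dfrac1{1+e^{\tau}}\,Q^{\rm w}+\dfrac1{1+e^{-\tau}}\,Q^{\rm s}_{\s_*}$, if $\s=\s_*$ and
$r_*^pL(\s_\beta-\s_c(\beta))\to\tau\in[-\infty,\infty]$.
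\end{itemize}
Exactly at the threshold, $Q_{\beta,\s_*}$ converges to $Q^{\rm w}$ if $2<p<4$ and to $Q^{\rm s}_{\s_*}$ if $4\le p<6$.
\end{theorem}

The theorem also holds along sequences $\beta_j\to0$. Every sequence of couplings has a subsequence covered by one of the four cases, so there are no other limit points.

The last assertion comes from an expansion of the partition function, which needs some more notation.
Let $\|f\|_{H_\ka}^2=\int|f'|^2+\ka^2|f|^2$ and
\begin{gather*}
\Psi(\ka)=\tfrac K2(\ka^2-1)-\tfrac d2(\ka-1),\\
\Phi_0=\Psi(\ka_0),\qquad
\Phi_1(\s)=\Psi(\ka_1)-\tfrac{p-2}{p+2}\,\ka_1^2\,m(\ka_1,\s).
\end{gather*}
Let $\iota=1$ if $K<\frac d2$, and $\iota=0$ otherwise.
With $R=R_{\ka_1,\s}$, and $|\mathbb S|=2$ or $2\pi$ for $d=1$ or $2$, define
\begin{gather*}
C_0=1\ \text{ if }K>\tfrac d2,\qquad C_0=\tfrac12\ \text{ if }K=\tfrac d2,\qquad
C_0=\frac{2\ka_0^{3/2+d\mm}}{(\ka_0^2-1)\sqrt{\pi d}}\ \text{ if }K<\tfrac d2,\\
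\mathcal J=\|R'\|_{H_{\ka_1}}\|R\|_{H_{\ka_1}}^{d-1},\qquad
\mathcal D=\frac{\Gamma(\alpha+2)\Gamma(\alpha+3)}{\Gamma(2\alpha+4)}
\Big(\frac{\Gamma(\alpha+1)\Gamma(\alpha+2)}{\Gamma(2\alpha+2)}\Big)^{d-1},\\
C_1(\s)=\big(\ka_1^de^{-\ka_1^2A^2/2}\big)^{\mm}\,
\frac{|\mathbb S|\,\mathcal J}{(2\pi)^{d/2}(\ka_1^2-1)}
\Big(\frac{2\ka_1}{\pi(p-2)h'(\ka_1)\mathcal D}\Big)^{1/2}.
\end{gather*}
We write $\err$ for any quantity of size $o(1)+O(L^{3-p}(\log L)^{2p-4})$. In particular, $\err\to0$ when $p>3$.

\begin{theorem}\label{thm2}
Let $\s_\beta\to\s<\infty$. Then $Z_{\beta,\s_\beta}$ equals $Z^{(0)}$, $Z^{(0)}+Z^{(1)}$ or $Z^{(1)}$ according as $\s<\s_*$, $\s=\s_*$ or $\s>\s_*$, where
\begin{align}
Z^{(0)}&=C_0\,L^{-\frac\iota2}\exp\big\{L\Phi_0+c_p\s_\beta\,\ka_0^{-\frac p2}L^{2-\frac p2}+\err\big\},\label{Z0}\\
Z^{(1)}&=C_1(\s)\,L^{\frac{d+1}2}\exp\big\{L\Phi_1(\s_\beta)+c_p\s_\beta\,\ka_1(\s_\beta)^{-\frac p2}L^{2-\frac p2}+\err\big\},\label{Z1}
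\end{align}
and $c_p=\Gamma(\frac{p+d}2)/\Gamma(\frac d2)$. Moreover,
\begin{equation}\label{center}
\begin{split}
r_*^pL\big(\s_c(\beta)-\s_*\big)={}&c_p\s_*\big(\ka_0^{-\frac p2}-\ka_*^{-\frac p2}\big)L^{2-\frac p2}\\
&-\frac{d+1+\iota}2\log L+\log\frac{C_0}{C_1(\s_*)}+\err .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\rm
Formula \eqref{center} explains the change at $p=4$. At $\s_*$ the two phases have the same free energy to leading order.
The soliton gains a power of $L$ from its free position and phase.
The pure noise has the larger variance, so it gains a term of order $L^{2-p/2}$ in the exponent from the nonlinearity.
The second effect wins exactly when $p<4$.
For $p>3$, \eqref{center} locates the window to within a vanishing fraction of its width. For $p\le3$ it gives only the leading term of the shift.
\end{remark}

There are two main difficulties. First, for $p\le3$ the effect of the nonlinearity on the noise does not reduce to a constant factor, so a Gaussian reference measure is inadequate.
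We use instead a log-concave measure which contains the nonlinearity at small field values.
Second, the soliton is a saddle point of the action, and only the mass cutoff stabilizes it.
We integrate its unstable direction against the cutoff before estimating anything else.

\subsection{Gibbs measures and soliton condensation}

Focusing Gibbs measures with a mass cutoff go back to Lebowitz, Rose and Speer \cite{LRS}.
Bourgain \cite{B} proved their invariance for the nonlinear Schr\"odinger (NLS), KdV and modified KdV (mKdV) equations.
Oh, Quastel and Valk\'o \cite{OQV} used measures of the form \eqref{Q} to exhibit white noise as a limit of invariant measures.

After rescaling, \eqref{Q} is a Gibbs measure on a circle of length $L$.
On such circles, Rider \cite{R} proved collapse onto a soliton for strong quartic coupling, and Seong and Sosoe \cite{SS} found the fluctuations.
Tolomeo and Weber \cite{TW} identified the critical size of the coupling, which is the one in \eqref{Q}, and showed that small and large $\s$ behave differently.

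The closest work consists of two recent papers.
Forlano, Oh, Okamoto and Tolomeo \cite{FOOT} proved Theorem \ref{thm1}\,(i) and (ii), in the sense of distributions, for $p=4$, $\mm=0$ and fixed $\s\ne\s_*$.
In that setting they also obtained \eqref{Z0} for $K<\frac d2$, two-sided bounds on $Z^{(0)}$ for $K\ge\frac d2$, and the limit of $L^{-1}\log Z^{(1)}$.
They note that their proof identifies the joint law of the noise and the Dirac mass only for $p=4$.
Forlano, H\"ofer and Tolomeo \cite{FHT} found the threshold, the leading order of $\log Z$ and the \emph{local} limit on the long circle for all $2<p<6$, and left the threshold case open.

Thus $\s_*$, $\Phi_0$, $\Phi_1$ and the form of the two phases are due to \cite{FOOT,FHT}.
What is new here is the weak limit on $\T$ in the full range of $p$ and $K$, the threshold and its window, the case $\s_\beta\to\infty$, and the lower order terms in \eqref{Z1}.
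Our proofs do not rely on the results of these papers.

Several of our ideas come from elsewhere.
Tilting the Gaussian by the mass is also used in \cite{FOOT,FHT}, and expansions around the soliton manifold appear in \cite{OST,SS}.
Collective coordinates and the exact determinant are standard in the instanton calculus \cite{BLZ}; see \cite{ER} for Laplace's method near a manifold of minima.
Weights as in (iv) are typical of first order transitions \cite{BK}.
A coarse-grained version of the quartic model, with its finite size corrections, was analyzed in the laser literature \cite{GGF}.

\subsection{The measures of Oh, Quastel and Valk\'o}

Take $d=\mm=1$. Let $Q_0$ be the law of $\Pi\xi$, and let
\[
dQ^{(p)}_{0,\beta}=Z_\beta^{-1}\ind_{\{\int_\T u^2\le K\beta^{-1/2}\}}\,e^{\beta\int_\T|u|^p}\,dP_\beta .
\]
Theorem 1.1 of \cite{OQV}, where the nonlinearity is $u^p$, asserts convergence to $Q_0$ for $p=3,4$ and $K>\frac12$. A remark there suggests that this may persist for $p>4$.
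As pointed out in \cite{FOOT}, the uniform bound on the partition function claimed in \cite{OQV} for $p=4$ fails when $K$ is large.
The full answer is as follows. Let $\ka_c$ be the root of $2\ka^4-9\ka^2+6\ka-3$ in $(1,\infty)$, and let
$K_c=\ka_c+\frac1{2\ka_c}\approx2.093$.

\begin{corollary}\label{cor}
Let $K>0$ and $s<-\frac12$. As $\beta\to0$, $Q^{(p)}_{0,\beta}$ converges weakly on $H^s(\T)$ to the law of
\begin{itemize}
\item[(i)] $\min(1,2K)\,\Pi\xi$, if $2<p<4$, or if $p=4$ and $K<K_c$;
\item[(ii)] $\dfrac2{K+\sqrt{K^2-2}}\,\Pi\xi+\dfrac\pi{\sqrt2}\,\omega\,(\dl_{x_0}-1)$, if $p=4$ and $K\ge K_c$;
\item[(iii)] $0$, if $4<p<6$.
\end{itemize}
For $p=3,5$, the same holds with $u^p$ in place of $|u|^p$.
\end{corollary}

The measures $Q^{(4)}_{0,\beta}$ are invariant for the focusing mKdV equation \cite{B}. So the law in (ii) is formally invariant in the sense of \cite{OQV}, including at $K=K_c$.

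\medskip
Section 2 contains the rescaling, a variational problem and the reference measure.
In Section 3 we prove the main results, assuming estimates on three regions of the phase space.
These estimates are proved in Sections 4, 5 and 6.
Section 7 treats odd powers and the local limit at the threshold.

\section{Rescaling and tilting}

\subsection{The long circle}

Given $\g\in(0,1]$, put
\[
\ell=L/\g,\qquad N=L/\g^2,\qquad \theta=\s_\beta\g^{3-p/2},\qquad
\phi^\sharp(x)=\ell^{1/2}\phi(\ell x),
\]
and write $u=\g\phi^\sharp$, with $\phi$ defined on $\T_\ell=\R/\ell\mathbb Z$. We make one of two choices.
\begin{itemize}
\item \emph{Regime I} ($\s<\infty$): $\g=1$, so that $\ell=N=L$ and $\theta=\s_\beta$.
\item \emph{Regime II} ($\s=\infty$): $\g=\s_\beta^{-2/(6-p)}\to0$, so that $\theta=1$.
\end{itemize}
Let $\bar\g\in\{0,1\}$ and $\bar\theta$ be the limits of $\g$ and $\theta$.
In both regimes $\ell\to\infty$, $\ell\le N\le\ell^2$, $\sqrt N/\ell\to0$ and $\g^{-1}\le\sqrt N$.
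All limits are taken as $\beta\to0$, and constants $c,C>0$ do not depend on $\beta$.

Let $\mu_\ka$ be the centered Gaussian measure on $\T_\ell$ with covariance $\Pi(\ka^2-\partial_x^2)^{-1}$. Set
\[
\psi=N^{-1/2}\phi,\qquad M(\phi)=\|\phi\|_{L^2}^2,\qquad V(\phi)=\theta N\|\psi\|_{L^p}^p .
\]
In the variable $\phi$, the measure $Z_{\beta,\s_\beta}Q_{\beta,\s_\beta}$ becomes
$d\ZZ=\ind_{\{M\le KN\}}e^V\,d\mu_\g$.
It is invariant under the group $\G=\T_\ell\times\mathbb S$, acting by $g\phi=\omega\phi(\cdot-x_0)$.

The product formula for $\sinh$ gives
\[
\E_{\mu_\g}e^{-\frac12(\ka^2-\g^2)M}
=\Big(\frac\ka\g\Big)^{d\mm}\Big(\frac{\sinh(\g\ell/2)}{\sinh(\ka\ell/2)}\Big)^d .
\]
Since $\g\ell\to\infty$, it follows that, uniformly in $\ka\ge\g$,
\begin{equation}\label{tilt}
\ind_{\{M\le KN\}}\,d\mu_\g=(1+o(1))\Big(\frac\ka\g\Big)^{d\mm}e^{N\Psi_\g(\ka)}\,w_\ka(M-KN)\,d\mu_\ka ,
\end{equation}
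where the factor $1+o(1)$ is a constant, and
\[
\Psi_\g(\ka)=\tfrac K2(\ka^2-\g^2)-\tfrac{d\g}2(\ka-\g),\qquad
w_\ka(x)=e^{\frac12(\ka^2-\g^2)x}\,\ind_{\{x\le0\}}\le1 .
\]

\subsection{A variational problem}

We use the following classical facts; see \cite{Li} and \cite[Chapter 8]{C}. There is a constant $S>0$ such that
\begin{equation}\label{sob}
\|f\|_{H_\ka}^2\ge S\ka^{1+2/p}\|f\|_{L^p}^2,\qquad f\in H^1(\R;\R^d),
\end{equation}
with equality for $R=R_{\ka,\theta}$.
If $\|f_n\|_{L^p}\to\|R\|_{L^p}$ and $\|f_n\|_{H_\ka}\to\|R\|_{H_\ka}$, then a subsequence of $f_n$ converges in $H^1$, after translations, to $\omega R$ for some $\omega\in\mathbb S$.

The equation for $R$ gives
$\|R\|_{H_\ka}^2=p\theta\|R\|_{L^p}^p=\frac{2p}{p+2}\ka^2m$.
Hence the action $I=\frac12\|R\|_{H_\ka}^2-\theta\|R\|_{L^p}^p$ satisfies
\begin{equation}\label{action}
I(\ka,\theta)=\tfrac{p-2}{p+2}\ka^2m,\qquad \partial_\ka I=\ka m,\qquad \partial_\theta I=-\|R\|_{L^p}^p .
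\end{equation}
For $r\ge0$, define
\[
j(r,\ka)=\bar\theta r^p-\tfrac S2\ka^{1+2/p}r^2+\Psi_{\bar\g}(\ka),\qquad
J(r)=\min_{\ka\ge\bar\g}j(r,\ka).
\]
We extend the notation of Section 1 to both regimes by setting $h(\ka)=m(\ka,\bar\theta)+\frac{\bar\g d}{2\ka}$.
As before, $\ka_1$ is the largest root of $h=K$. Let $r_1=\|R_{\ka_1,\bar\theta}\|_{L^p}$.

\begin{lemma}\label{LEM:var}
The set of maximizers of $J$ is $\{0\}$ if $\s<\s_*$, $\{0,r_1\}$ if $\s=\s_*$, and $\{r_1\}$ if $\s_*<\s\le\infty$.
For $\s\ge\s_*$ we have $\ka_1>\bar\g$, $h'(\ka_1)>0$ and
\[
J(r_1)=j(r_1,\ka_1)=\Psi_{\bar\g}(\ka_1)-I(\ka_1,\bar\theta).
\]
In Regime I, $J(0)=j(0,\ka_0)=\Phi_0$, $\ka_1>\ka_0$ and $\ka_1(\s_*)=\ka_*$.
\end{lemma}

\begin{proof}
The case $\bar\theta=0$ is clear. Otherwise write $r=\|R_{k,\bar\theta}\|_{L^p}$ with $k>0$, that is,
$p\bar\theta r^{p-2}=Sk^{1+2/p}$.
As $j$ is strictly convex in $\ka^2$, it has a unique minimizer $\ka(r)$, and
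\[
J'(r)=Sr\big(k^{1+2/p}-\ka(r)^{1+2/p}\big),\qquad \partial_\ka j(r,k)=k\,(K-h(k)).
\]
So $J'(r)>0$ if $k>\bar\g$ and $h(k)<K$, while $J'(r)<0$ if $k<\bar\g$ or $h(k)>K$.
The function $k^2h'(k)$ is increasing, so $\{k>\bar\g:h(k)<K\}$ is an interval.
If it is nonempty, its right endpoint is $\ka_1$, and $h'(\ka_1)>0$, $\ka(r_1)=\ka_1$.
Thus $r_1$ is the only possible positive maximizer. In Regime II the interval is $(0,\ka_1)$, which settles that case.

In Regime I, write $J(r)-J(0)=r^p(\s-\varphi(r))$, where $\varphi$ does not depend on $\s$.
Taking $\ka=\ka_0$ gives $\varphi(r)\ge cr^{2-p}$.
Taking $\ka$ to be a small multiple of $r^{2p/(p-2)}$ gives $r^p\varphi(r)\ge cr^{4p/(p-2)}$ for large $r$.
Since $2<p<6$, $\varphi$ tends to infinity at $0$ and at $\infty$, and has a positive minimum.
This gives the three cases with $\min\varphi$ in place of $\s_*$.

We have $\ka_1>\ka_0$, because $\ka_1>1$ and $\frac d{2\ka_1}<K$.
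At $\s=\min\varphi$, insert $m=K-\frac d{2\ka_1}$ and \eqref{action} into $J(r_1)=J(0)$. The result is \eqref{quad} for $\ka_1$.
At $\ka=\ka_0$, the left side of \eqref{quad} minus the right side equals $(p-2)\ka_0(d-2K\ka_0)\le0$.
Hence $\ka_1$ is the larger root, and $\min\varphi=\s_*$.
\end{proof}

\subsection{A log-concave reference measure}

Let $\Lambda=\log N$. For $y\in\R^d$ with $|y|\le\Lambda$, put $U(y)=\theta N^{1-p/2}|y|^p$.
Continue $U$ to $|y|>\Lambda$ by its second order Taylor polynomial in $|y|$ at $\Lambda$. Then $U$ is even and
\[
0\le\nabla^2U\le\eps:=CN^{1-p/2}\Lambda^{p-2}\longrightarrow0 .
\]
Let $W(\zeta)=\int_{\T_\ell}U(\zeta)$ and $\partial_kW(\zeta)=\int_{\T_\ell}\nabla U(\zeta)\cdot k$. We have
\begin{gather}
0\le W(\zeta+k)-W(\zeta)-\partial_kW(\zeta)\le\tfrac\eps2\|k\|_{L^2}^2,\label{Wshift}\\
0\le V(\zeta)-W(\zeta)\le C\big(N^{-1/2}\|\zeta\|_{L^\infty}\big)^{p-2}
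\big\|(|\zeta|-\tfrac\Lambda2)_+\big\|_{L^2}^2.\label{VW}
\end{gather}

Let $\X\subset L^2(\T_\ell;\R^d)$ be a closed subspace of codimension at most $3$.
Let $\mu_\ka^\X$ be the Gaussian measure with Cameron--Martin space $(\X\cap H^1,\|\cdot\|_{H_\ka})$.
Our reference measure is the probability measure $\nu_\ka^\X$ proportional to $e^W\mu_\ka^\X$.
The next two lemmas are uniform in $\X$, and in $\ka$ in compact subsets of $(0,\infty)$.
Put $\mathcal P(\zeta)=\|(|\zeta|-\frac\Lambda4)_+\|_{L^2}$.

\begin{lemma}\label{LEM:conc}
Let $\nu$ be $\nu_\ka^\X$, or $\nu_\ka^\X$ conditioned on a ball of $L^2$ centered at $0$.
If $F$ is continuous on $C(\T_\ell;\R^d)$ and $|F(\zeta+k)-F(\zeta)|\le\|k\|_{H^1}$, then
\begin{equation}\label{herbst}
\E_\nu e^{\ld(F-\E_\nu F)}\le e^{C\ld^2},\qquad\ld\in\R .
\end{equation}
Moreover, $\nu(\|\zeta\|_{L^\infty}>\frac\Lambda4)\to0$, and for $s<-\frac12$,
\begin{equation}\label{tails}
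\E_\nu e^{c\mathcal P^2}+\E_\nu e^{c\|\zeta^\sharp\|_{H^s}^2}\le C,\qquad
1\le\E_\nu e^{\partial_kW}\le e^{C\eps^2\|k\|_{L^2}^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $W-\frac\eps2M$ is concave. So $\nu$ has a log-concave density with respect to $\mu^\X_{\ka'}$, where $\ka'^2=\ka^2-\eps$.
A probability measure with a log-concave density with respect to a standard Gaussian satisfies \eqref{herbst}, with $C=\frac12$, for all $1$-Lipschitz $F$ \cite{BL}.
This bound does not depend on the dimension, and \eqref{herbst} follows by finite dimensional approximation.

Since $\nu$ is even, odd functionals have mean zero.
The functional $\partial_kW$ is odd and $\eps\|k\|_{L^2}$-Lipschitz, which gives the last bounds in \eqref{tails}.
Likewise, $\zeta(x)$ and $|x-y|^{-1/2}(\zeta(x)-\zeta(y))$ are uniformly sub-Gaussian.
Chaining gives $\E_\nu\|\zeta\|_{L^\infty}\le C\sqrt{\log\ell}=o(\Lambda)$, so $\mathcal P$ has median $0$.
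The Fourier coefficients of $\zeta^\sharp$ have bounded variances, so $\E_\nu\|\zeta^\sharp\|_{H^s}^2\le C$.
Now apply \eqref{herbst} to $\mathcal P$ and to $\|\zeta^\sharp\|_{H^s}$.
\end{proof}

Let $\frac{d\ka}2-\mathcal E(\ka)$ be the lowest eigenvalue of $-\frac12\Delta+\frac{\ka^2}2|y|^2-U(y)$ on $L^2(\R^d)$. Define
\[
\rho(\ka)=\frac d{2\ka}-\frac{\mathcal E'(\ka)}\ka,\qquad v=\frac d{2\ka^3},\qquad
Y=\frac{M(\zeta)-\ell\rho(\ka)}{\sqrt\ell},
\]
and let $\Var(f)$ be the variance of $\jb{f,\zeta}$ under the Gaussian measure $\mu_\ka^\X$.

\begin{lemma}\label{LEM:mgf}
The function $\mathcal E$ and each of its derivatives are $O(\eps)$, and
\begin{equation}\label{free}
\mathcal E(\ka)=c_p\theta\ka^{-p/2}N^{1-p/2}+O(\eps^2),\qquad
\E_{\mu_\ka^\X}e^W=e^{\ell\mathcal E(\ka)+o(1)}.
\end{equation}
Uniformly in $f\in L^2$ and $|\ld|\le c\sqrt\ell$,
\begin{equation}\label{mgf}
\log\E_{\nu_\ka^\X}e^{\ld Y+\jb{f,\zeta}}
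=\Big(\frac12+O\Big(\eps+\frac{|\ld|}{\sqrt\ell}\Big)\Big)\big(v\ld^2+\Var(f)\big)
+O\Big(\frac{|\ld|}{\sqrt\ell}\Big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=-\frac12\Delta+\frac{\ka^2}2|y|^2$.
Since $0\le U/\eps\le\frac12|y|^2$, the operator $U/\eps$ is $H$-bounded, uniformly in $N$.
By analytic perturbation theory \cite[Chapter VII]{K}, the lowest eigenvalue of $H-zU/\eps$ extends to a uniformly bounded analytic function of $(\ka,z)$, for $z$ near $0$, on a complex domain independent of $N$.
Take $z=\eps$ and use Cauchy's estimates. This bounds $\mathcal E$ and its derivatives.
It also shows that $\mathcal E$ is, up to $O(\eps^2)$, the mean of $U$ for the Gaussian law with covariance $\frac1{2\ka}\mathrm{Id}$.
The truncation at $\Lambda$ changes this mean by $O(e^{-c\Lambda^2})$. This proves the first formula in \eqref{free}.

For $\X=L^2$, the Feynman--Kac formula gives
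$\E e^W=\operatorname{Tr}e^{-\ell(H-U)}/\operatorname{Tr}e^{-\ell H}$.
By the min-max principle, the eigenvalues of $H-U$ lie between those of the oscillators with parameters $\ka^2-\eps$ and $\ka^2$.
So the ratio of traces is $e^{\ell\mathcal E}(1+O(e^{-c\ell}))$.
For general $\X$, \eqref{Wshift} and \eqref{tails} give
\begin{equation}\label{shift}
1\le\E_{\nu_\ka^\X}e^{W(\zeta+k)-W(\zeta)}\le e^{C\eps\|k\|_{L^2}^2}.
\end{equation}
A sample of $\mu_\ka^{L^2}$ is a sample of $\mu_\ka^\X$ plus an independent standard Gaussian vector $k$ in a subspace of $H_\ka$ of dimension at most $3$.
Averaging \eqref{shift} over $k$ completes the proof of \eqref{free}.

The same decomposition gives $\E_{\mu_\ka^\X}M=\frac{d\ell}{2\ka}+O(1)$. Integrating in $\ka$ and using \eqref{free},
\[
\log\E_{\nu_\ka^\X}e^{-\frac12(\ka'^2-\ka^2)M}
=\ell\big(\tfrac d2(\ka-\ka')+\mathcal E(\ka')-\mathcal E(\ka)\big)+O(|\ka'-\ka|)+o(1).
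\]
Take $\ka'^2=\ka^2-2\ld/\sqrt\ell$ and expand to second order in $\ka'^2-\ka^2$. This is \eqref{mgf} for $f=0$.
The weight $e^{\ld Y}$ turns $\nu_\ka^\X$ into $\nu_{\ka'}^\X$, and replacing $\ka$ by $\ka'$ multiplies $\Var(f)$ by $1+O(|\ld|/\sqrt\ell)$.
It therefore remains to treat $\ld=0$.
By the Cameron--Martin theorem, $\E_{\nu_\ka^\X}e^{\jb{f,\zeta}}$ is $e^{\frac12\Var(f)}$ times the expectation in \eqref{shift}, for some $k$ with $\|k\|_{H_\ka}^2=\Var(f)$. This proves \eqref{mgf}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

When $\s\ge\s_*$, we first adapt the soliton to the reference measure.
Since $h'(\ka_1)>0$, there is $\hat\ka_1\to\ka_1$ such that
\begin{equation}\label{balance}
m(\hat\ka_1,\theta)+\g\rho(\hat\ka_1)=K .
\end{equation}
From now on, $R$ denotes the periodization $\sum_{n\in\mathbb Z}R_{\hat\ka_1,\theta}(\cdot+n\ell)$. As a field, it is identified with $R\,\mathbf e_1$.
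Fix a small $\dl>0$ and let
\[
\mathcal A_0=\{\|\psi\|_{L^\infty}\le\dl\},\qquad
\mathcal A_1=\Big\{\inf_{g\in\G}\|\psi-gR\|_{L^\infty}\le\dl^2\Big\}.
\]
We consider three regions.

\medskip\noindent
$\bullet$ {\bf (i)} Away from the optimal profiles.
Let $\mathcal O$ be $\{0\}$, $\{0\}\cup\G R$ or $\G R$, according as $\s<\s_*$, $\s=\s_*$ or $\s>\s_*$.
Distances are taken in the norm $\|\cdot\|_*=\|\cdot\|_{L^p}+\|\cdot\|_{L^\infty}$.

\begin{proposition}\label{PROP:far}
For each $\dl'>0$ there is $c>0$ such that, for small $\beta$,
\[
\int_{\{\dist(\psi,\mathcal O)>\dl'\}}\big(1+\|\psi\|_{L^p}^p\big)\,d\ZZ\le e^{N(\max J-c)} .
\]
\end{proposition}

\noindent
$\bullet$ {\bf (ii)} On $\mathcal A_0$.

\begin{proposition}\label{PROP:zero}
In Regime I, for $\dl$ small enough, $\ZZ(\mathcal A_0)$ is given by \eqref{Z0}.
The law of $u$ conditioned on $\mathcal A_0$ converges weakly on $H^s$ to $Q^{\rm w}$.
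\end{proposition}

\noindent
$\bullet$ {\bf (iii)} On $\mathcal A_1$.

\begin{proposition}\label{PROP:sol}
Let $\s_*\le\s\le\infty$, and let $\dl$ be small enough. Then $\ZZ(\mathcal A_1)=e^{N(J(r_1)+o(1))}$.
In Regime I, $\ZZ(\mathcal A_1)$ is given by \eqref{Z1}, and the law of $u$ conditioned on $\mathcal A_1$ converges weakly on $H^s$ to $Q^{\rm s}_\s$.
In Regime II, $\|u\|_{H^s}\le C\g^{1/2}$ with conditional probability tending to $1$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemma \ref{LEM:var} and the three propositions, all but an exponentially small fraction of $\ZZ$ is carried by $\mathcal A_0$ if $\s<\s_*$, by $\mathcal A_1$ if $\s>\s_*$, and by their disjoint union if $\s=\s_*$.
This proves Theorem \ref{thm1}\,(i)--(iii) and the formulas for $Z_{\beta,\s_\beta}$.

We turn to the window. Let $\mathcal U=\{\|\psi\|_{L^p}>r_*/2\}$. Regarding $\ZZ$ as a function of the coupling, put
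$\Delta_\beta=\log\ZZ(\mathcal U)-\log\ZZ(\mathcal U^c)$. Its derivative in the coupling is
\[
\Delta_\beta'=L\Big(\E\big[\|\psi\|_{L^p}^p\,\big|\,\mathcal U\big]
-\E\big[\|\psi\|_{L^p}^p\,\big|\,\mathcal U^c\big]\Big)>0 .
\]
For fixed $\s$ close to $\s_*$, the propositions show that $\Delta_\beta(\s)\to-\infty$ if $\s<\s_*$, and $\Delta_\beta(\s)\to+\infty$ if $\s>\s_*$.
So for small $\beta$ the function $\Delta_\beta$ has a unique zero $\s_c(\beta)$, and $\s_c(\beta)\to\s_*$.

Let $\s_\beta\to\s_*$ be arbitrary. Both $\ZZ(\mathcal A_0)$ and $\ZZ(\mathcal A_1)$ are $e^{L(\max J+o(1))}$.
Proposition \ref{PROP:far}, with $\dl'$ arbitrarily small, therefore gives
\[
\Delta_\beta(\s_\beta)=\log\frac{\ZZ(\mathcal A_1)}{\ZZ(\mathcal A_0)}+o(1),\qquad
\Delta_\beta'(\s_\beta)=L(r_*^p+o(1)).
\]
The second formula applies to every family of couplings tending to $\s_*$. By the mean value theorem,
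$\Delta_\beta(\s_\beta)=(r_*^p+o(1))L(\s_\beta-\s_c(\beta))$.
Together with the two conditional limits, this proves (iv).

For $\s_\beta=\s_c(\beta)$, the logarithms of \eqref{Z0} and \eqref{Z1} agree up to $o(1)$.
We have $\Phi_1(\s_*)=\Phi_0$. Also $\Phi_1'(\s_*)=r_*^p$ by \eqref{action}, because $\ka_1$ is a critical point of $\Psi-I$.
It follows first that $\s_c-\s_*=O(L^{1-p/2}+L^{-1}\log L)$, and then, by Taylor expansion at $\s_*$, that \eqref{center} holds.
Since $\ka_*>\ka_0$, the right side of \eqref{center} tends to $+\infty$ if $p<4$ and to $-\infty$ if $p\ge4$.
Thus $\s_\beta=\s_*$ corresponds to $\tau=-\infty$ in the first case and to $\tau=+\infty$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The coupling $\s_\beta=\beta^{2-p/2}$ tends to $0$ if $p<4$ and to $\infty$ if $p>4$.
For $p=4$ it equals $1$, and then $m=\ka$, $A=\pi/\sqrt2$ and $\ka_1=\frac12(K+\sqrt{K^2-2})$.
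The threshold $\s_*$ is continuous in $K$. It tends to $\infty$ as $K\to0$, tends to $0$ as $K\to\infty$, and equals $\frac9{4K^2}>1$ for $K\le\frac12$.
If $\s_*=1$, then $K=\ka_*+\frac1{2\ka_*}$, and \eqref{quad} becomes $2\ka_*^4-9\ka_*^2+6\ka_*-3=0$.
This polynomial is convex on $[1,\infty)$ and negative at $1$, so it has exactly one root there.
Hence $\s_*>1$ if and only if $K<K_c$, and Theorem \ref{thm1} applies.
Odd powers are treated in Section 7.
\end{proof}

\section{Isoperimetric argument: away from the optimal profiles}

\begin{proof}[Proof of Proposition \ref{PROP:far}]
We first transfer \eqref{sob} to the circle.
Given $f\in H^1(\T_\ell)$, some interval of length $1/\ka$ carries a fraction $O(\frac1{\ka\ell})$ of $\|f\|_{H_\ka}^2$.
Multiply $f$ by a cutoff which vanishes at the midpoint of this interval and equals $1$ outside it, and open the circle there.
This shows that \eqref{sob} holds on $\T_\ell$ with $S-o(1)$ in place of $S$, uniformly for $\ka$ bounded away from $0$.

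The same cut, combined with the compactness statement after \eqref{sob}, gives the following by contradiction when $\s\ge\s_*$.
There is $c_1=c_1(\dl')>0$ such that, for small $\beta$,
\begin{equation}\label{gap}
\big|\|f\|_{L^p}-r_1\big|\le c_1,\quad \dist(f,\G R)\ge\tfrac{\dl'}2
\quad\Longrightarrow\quad
\|f\|_{H_{\ka_1}}^2\ge S\ka_1^{1+2/p}r_1^2+c_1 .
\end{equation}

For $\ka$ bounded away from $0$, we have $\E_{\mu_\ka}\|\phi\|_*\le C\ell^{1/p}=o(\sqrt N)$.
So $\mu_\ka(\|\psi\|_*\le\eps_1)\ge\frac12$ for some $\eps_1\to0$.
By Borell's inequality \cite{Bo}, if a set has Gaussian measure at least $\frac12$, then its enlargement by the Cameron--Martin ball of radius $t$ has measure at least $1-e^{-t^2/2}$.
Let $E$ be a set of profiles $\psi$. With \eqref{tilt}, we obtain for $\ka\ge\g$ that
\begin{equation}\label{borell}
\ZZ(E)\le2\Big(\frac\ka\g\Big)^d\exp\Big\{N\Big(\theta\sup_E\|\psi\|_{L^p}^p+\Psi_\g(\ka)
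-\frac12\inf_{\dist(f,E)\le\eps_1}\|f\|_{H_\ka}^2\Big)\Big\}.
\end{equation}

Take first $E=\{n\le\|\psi\|_{L^p}\le n+1\}$, and let $\ka$ be a small multiple of $n^{2p/(p-2)}$.
As $\frac{4p}{p-2}>p$, we get $\ZZ(E)\le\exp(-cNn^{4p/(p-2)})$ for large $n$.
Hence the region $\|\psi\|_{L^p}\ge n_0$ satisfies the required bound if $n_0$ is large.

By compactness of $[0,n_0]$, it now suffices to find, for each $r\in[0,n_0]$, some $t>0$ such that the set
\[
E=\big\{\big|\|\psi\|_{L^p}-r\big|<t,\ \dist(\psi,\mathcal O)>\dl'\big\}
\]
satisfies $\limsup N^{-1}\log\ZZ(E)<\max J$.
By \eqref{borell} and the Sobolev inequality, this upper limit is at most $j(r,\ka)+O(t)$ for each positive $\ka\ge\bar\g$.
That is enough if $r$ is not a maximizer of $J$.
If $r=r_1$ is a maximizer, take $\ka=\ka_1$. Then \eqref{gap} improves the bound by $c_1/2$.
If $r=0$ is a maximizer, take $\ka=\ka_0$. Then $\|f\|_{H_\ka}\ge c\|f\|_*\ge c\dl'/2$ in \eqref{borell}, which again improves the bound by a constant independent of $t$.
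\end{proof}

\section{Log-concavity argument: near zero}

\begin{proof}[Proof of Proposition \ref{PROP:zero}]
Here $\ell=N=L$. We take $\X$ to be the range of $\Pi$ and omit it from the notation.
Let $\nu^K$ be $\nu_1$ conditioned on $\{M\le KL\}$.

By \eqref{VW}, $\ind_{\mathcal A_0}e^{V-W}\le\exp(C\dl^{p-2}\mathcal P^2)$, and the left side equals $1$ when $\|\phi\|_{L^\infty}\le\Lambda$.
For small $\dl$, Lemma \ref{LEM:conc} shows that $\ind_{\mathcal A_0}e^{V-W}\to1$ in $L^1(\nu^K)$. Hence
\[
\ZZ(\mathcal A_0)=(1+o(1))\,\E_{\mu_1}\big[e^W\ind_{\{M\le KL\}}\big],
\]
and the law of $\phi$ conditioned on $\mathcal A_0$ is within $o(1)$ of $\nu^K$ in total variation.
By \eqref{tails} with an index in $(s,-\frac12)$, the laws of $u=\phi^\sharp$ under $\nu^K$ are tight in $H^s$.

Let $\hat\ka_0$ minimize $\Psi+\mathcal E$ on $[1,\ka_0+1]$. The derivative of this function is $\ka(K-\rho(\ka))$. By Lemma \ref{LEM:mgf},
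\begin{equation}\label{k0}
\hat\ka_0=\ka_0+O(\eps),\qquad
(\Psi+\mathcal E)(\hat\ka_0)=\Phi_0+\mathcal E(\ka_0)+O(\eps^2).
\end{equation}
The numbers $\ld=\frac12(\hat\ka_0^2-1)\sqrt L$ and $y=\sqrt L(K-\rho(\hat\ka_0))$ are nonnegative, and $\ld y=0$.

Let $f_0$ be smooth on $\T$, and put $f=L^{-1/2}f_0(\cdot/L)$.
Then $\jb{f,\phi}=\jb{f_0,u}$ and $\Var(f)\to v_0:=\ka_0^{-2}\|\Pi f_0\|_{L^2}^2$. By \eqref{tilt} and \eqref{free},
\begin{equation}\label{gas}
\E_{\mu_1}\big[e^{W+\jb{f,\phi}}\ind_{\{M\le KL\}}\big]
=(1+o(1))\,\ka_0^{d\mm}\,e^{L(\Psi+\mathcal E)(\hat\ka_0)}\,\mathcal I(f),
\end{equation}
where
\[
\mathcal I(f)=\E_{\nu_{\hat\ka_0}}\big[e^{\jb{f,\phi}}e^{\ld Y}\ind_{\{Y\le y\}}\big].
\]
By \eqref{mgf}, the image of the measure $e^{\jb{f,\phi}}\nu_{\hat\ka_0}$ under $Y$ converges weakly to $e^{v_0/2}n_v(x)\,dx$.
Here $n_v$ is the centered normal density of variance $v=\frac d{2\ka_0^3}$.
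We claim that
\begin{equation}\label{ratio}
\mathcal I(f)/\mathcal I(0)\longrightarrow e^{v_0/2}.
\end{equation}
Passing to subsequences, we may assume that $\ld$ and $y$ converge in $[0,\infty]$.
If $\ld$ stays bounded, weak convergence gives \eqref{ratio}, and $\mathcal I(0)$ has a positive limit.

Suppose that $\ld\to\infty$, so that $y=0$. For $x>-\sqrt{KL}$, put $\varrho=\sqrt{KL}+x$ and
\[
G(x)=\ld\,\E_{\nu_{\hat\ka_0}}\big[e^{\jb{f,\phi}}w_{\hat\ka_0}(M-\varrho^2)\big]
=\mathrm{const}\cdot e^{-\frac12(\hat\ka_0^2-1)\varrho^2}\,
\E_{\nu_1}\big[e^{\jb{f,\phi}}\ind_{\{\|\phi\|_{L^2}\le\varrho\}}\big].
\]
The measure $e^{\jb{f,\phi}}\nu_1$ is log-concave, and $\{(\phi,\varrho):\|\phi\|_{L^2}\le\varrho\}$ is convex.
Marginals of log-concave functions are log-concave \cite{P}, so $G$ is log-concave.
Next, $\ld w_{\hat\ka_0}(M-\varrho^2)$ is the approximate identity $\ld e^{\ld t}\ind_{\{t\le0\}}$, evaluated at $t=Y-2\sqrt Kx-x^2/\sqrt L$.
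Hence $G(x)\,dx$ converges vaguely to $e^{v_0/2}n_v(2\sqrt Kx)\,dx$.

The convergence is in fact pointwise. Indeed, each short interval contains a point where $G$ is at least its mean over the interval, and a point where it is at most that mean.
Concavity of $\log G$ then bounds $G(0)$ from below by interpolation between such points, and from above by extrapolation. Therefore
\[
\ld\,\mathcal I(f)=G(0)\longrightarrow e^{v_0/2}(2\pi v)^{-1/2}.
\]
This proves \eqref{ratio}, which identifies the limit law as $Q^{\rm w}$.

It remains to evaluate $\mathcal I(0)$.
If $K>\frac d2$, then $\ld=0$, $y\to\infty$ and $\mathcal I(0)\to1$.
If $K<\frac d2$, then $\ld\to\infty$, and the last display gives $\ka_0^{d\mm}\sqrt L\,\mathcal I(0)\to C_0$.
If $K=\frac d2$, then $\ld+y=O(\eps\sqrt L)$. For $p>3$ this tends to $0$, so $\mathcal I(0)\to\frac12$.
For $p\le3$ we have $cL^{-1/2}\le\mathcal I(0)\le1$, so $\log\mathcal I(0)=\err$.
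Since $L\eps^2=\err$, formula \eqref{Z0} follows from \eqref{gas}, \eqref{k0} and \eqref{free}.
\end{proof}

\section{Laplace's method: near the solitons}

This section proves Proposition \ref{PROP:sol}.
We write $\ka=\hat\ka_1$ and $w=w_\ka$, and $m$, $I$, $A$ are the mass, action and integral of $R_{\ka,\theta}$.
Constants $c,C$ do not depend on $\dl$, and $\beta$ is small depending on $\dl$.
The periodized soliton satisfies the soliton equation and the identities of Section 2.2 up to $O(e^{-c\ell})$.
All fields below are bounded by $C\sqrt N\le C\ell$, so these errors contribute $o(1)$ uniformly.

Let $B=p\theta R^{p-2}\operatorname{diag}(p-1,1)$ be the Hessian of $\theta|y|^p$ at $y=R\,\mathbf e_1$.
Let $z_1$ and $z_2$ be the multiples of $R'\mathbf e_1$ and $R\,\mathbf e_2$ with $\jb{z_j,Bz_j}=1$.
When $d=1$, omit $z_2$ and the second entry of $B$. Put
\[
\mathcal B(\zeta)=\jb{\zeta,B\zeta}-\sum_{j=1}^d\jb{\zeta,Bz_j}^2=\|\mathsf P\sqrt B\zeta\|_{L^2}^2,
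\qquad b=\frac{(p-2)\|R\|_{H_\ka}^2}{4m^2},
\]
where $\mathsf P$ projects onto the orthogonal complement of the vectors $\sqrt Bz_j$.

\subsection{Removing the symmetries}

We give $\G$ its Haar measure of total mass $\ell|\mathbb S|$. The constants $\mathcal J$ and $\mathcal D$ are defined as in Section 1, with $R_{\ka_1,\bar\theta}$ as the soliton.

\begin{lemma}\label{LEM:FP}
There is a function $0\le\Upsilon\le2$, supported in $\{\|\psi-R\|_{L^\infty}\le\dl\}$, such that for bounded measurable $G$,
\begin{equation}\label{FP}
\int_{\mathcal A_1}G\,d\ZZ=\mathcal J\Big(\frac N{2\pi}\Big)^{\frac d2}\int_\G\int G(g\phi)\,d\ZZ^\circ(\phi)\,dg,
\qquad d\ZZ^\circ:=\Upsilon\,e^{-\frac12\sum_j\jb{\phi,Bz_j}^2}d\ZZ .
\end{equation}
Moreover, $\Upsilon\to1$ when $\beta\to0$ and $\|\psi-R\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
Let
\[
\chi(\phi)=\ind_{\{\|\psi-R\|_{L^\infty}\le\dl\}}\,e^{-\frac12\sum_j\jb{\phi,Bz_j}^2},\qquad
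D(\phi)=\int_\G\chi(g^{-1}\phi)\,dg .
\]
Suppose that $\|\psi-R\|_{L^\infty}\le\dl'\le\dl^2$.
The indicator in $\chi(g^{-1}\phi)$ equals $1$ for $g$ within $c\dl$ of the identity, and vanishes for $g$ farther than $C\dl$.
Consider the map $\Xi(g)=(\jb{\psi,gBz_j})_{j\le d}$, which is bounded in $C^2$.
For $\psi=R$ it vanishes at the identity, and its Jacobian there has absolute value $\mathcal J+o(1)$.
For general $\psi$ it differs from this by $O(\dl')$ in $C^1$.
So for small $\dl$, $\Xi$ is bi-Lipschitz on the ball of radius $C\dl$ and has a zero at distance $O(\dl')$ from the identity.
Changing variables to $\Xi$ gives
\[
D(\phi)=\mathcal J^{-1}(2\pi/N)^{d/2}\big(1+O(\dl')+o(1)\big).
\]
As $D$ is $\G$-invariant, this holds on all of $\mathcal A_1$ with $\dl'=\dl^2$.
Insert $1=D^{-1}\int_\G\chi(g^{-1}\phi)\,dg$ in the left side of \eqref{FP}, and use the invariance of $\ZZ$, $D$ and $\mathcal A_1$. This gives the lemma with
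$\Upsilon=(2\pi/N)^{d/2}(\mathcal JD)^{-1}\ind_{\mathcal A_1}\ind_{\{\|\psi-R\|_{L^\infty}\le\dl\}}$.
\end{proof}

\subsection{Integrating the unstable direction}

Let $\tilde R=\Pi R$. Then $\bar R:=R-\tilde R$ is the constant $\mm A/\ell$, and
\[
\sqrt N\bar R\to0,\qquad N\|\bar R\|_{L^2}^2=\mm A^2/\g=o(\sqrt N).
\]
Take $\X=\{\zeta:\Pi\zeta=\zeta,\ \jb{\zeta,(\ka^2-\partial_x^2)R}=0\}$ and $\nu=\nu_\ka^\X$. Write
\[
\phi=(\sqrt N+a)\tilde R+\zeta,\quad\zeta\in\X,\qquad
\eta:=\phi-\sqrt NR=\zeta+a\tilde R-\sqrt N\bar R .
\]
Under $\mu_\ka$, the field $\zeta$ has law $\mu_\ka^\X$, and $\sqrt N+a$ is an independent centered Gaussian of variance $\|\tilde R\|_{H_\ka}^{-2}$. We have
\begin{equation}\label{lin}
\jb{R,\eta}_{H_\ka}=(\sqrt N+a)\|\tilde R\|_{H_\ka}^2-\sqrt N\|R\|_{H_\ka}^2 .
\end{equation}
On the support of $\Upsilon$ we have $\|\eta\|_{L^\infty}\le\dl\sqrt N$, and hence, by \eqref{lin},
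\begin{equation}\label{supp}
|a|+\|\zeta\|_{L^\infty}\le C\dl\sqrt N .
\end{equation}
Combining \eqref{tilt}, \eqref{free} and \eqref{lin}, we obtain
\begin{equation}\label{Zcirc}
d\ZZ^\circ=(1+o(1))\,\mathcal C\cdot\sqrt N\,\Upsilon\,w(M(\phi)-KN)\,e^{\mathcal H}\,da\,d\nu(\zeta),
\end{equation}
where
\begin{align*}
\mathcal C&=\Big(\frac\ka\g\Big)^{d\mm}\frac{\|R\|_{H_\ka}}{\sqrt{2\pi N}}
\exp\Big\{N\big(\Psi_\g(\ka)+\g\mathcal E(\ka)-I\big)-\frac{\mm\ka^2A^2}{2\g}\Big\},\\
\mathcal H&=V(\phi)-V(\sqrt NR)-\sqrt N\jb{R,\eta}_{H_\ka}-\frac{a^2}2\|\tilde R\|_{H_\ka}^2
-\frac12\sum_j\jb{\zeta,Bz_j}^2-W(\zeta).
\end{align*}
Here we also used $\jb{\tilde R,Bz_j}=0$. Define
\[
F(\zeta)=\sqrt N\int\Upsilon\,w(M(\phi)-KN)\,e^{\mathcal H}\,da,\qquad
T=\sqrt\g\,Y+2\jb{R,\zeta}.
\]
Errors will be measured by
\[
\mathcal X=1+\int R^\varsigma|\zeta|^2+\mathcal P^2+\eps^{-2}(\partial_{\tilde R}W)^2+\eps^{-2}(\partial_{k_0}W)^2,
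\]
where $\varsigma=\frac12\min(1,p-2)$ and $k_0=\ell^{-1/2}\mathbf e_1$.
By Lemma \ref{LEM:conc}, each term is the square of a uniformly sub-Gaussian variable, so
\begin{equation}\label{Xbd}
\E_\nu e^{c\mathcal X}\le C .
\end{equation}

\begin{lemma}\label{LEM:F}
With $\bar T=\min(|T|,C\dl\sqrt N)$, we have
\begin{equation}\label{Fup}
F\le C\exp\Big\{\frac{1+C\dl^\varsigma}2\big(\mathcal B+b\bar T^2\big)+C\dl^\varsigma\mathcal X+\frac{C\eps}\g\Big\}.
\end{equation}
For each fixed $n$, uniformly on $\{\|\zeta\|_{L^\infty}\le\Lambda,\ |T|+\mathcal X\le n\}$,
\begin{equation}\label{Fas}
F=\frac1{(\ka^2-\g^2)m}\exp\Big\{\frac12\big(\mathcal B+bT^2\big)+o(1)+O\Big(\frac\eps\g\Big)\Big\}.
\end{equation}
In Regime I, the conditional laws of $a$ under $\ZZ^\circ$, given $\zeta$ in this set, are tight.
\end{lemma}

\begin{proof}
For $0\le t\le C$ and $y\in\R^d$ with $|y|\le1$,
\[
\Big||t\mathbf e_1+y|^p-t^p-pt^{p-1}y_1-\tfrac p2t^{p-2}\big(|y|^2+(p-2)y_1^2\big)-|y|^p\Big|
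\le Ct^\varsigma|y|^{2+\varsigma}.
\]
Indeed, the left side is $O(t^{p-3}|y|^3+|y|^p)$ if $|y|\le t/2$, and $O(t|y|^{p-1}+t^{p-2}|y|^2)$ otherwise.
We work on the support of $\Upsilon$, and put $\dl_\eta=\|\eta\|_{L^\infty}/\sqrt N\le\dl$.
Take $t=R$ and $y=\eta/\sqrt N$, and use the soliton equation for the linear term. This gives
\[
V(\phi)-V(\sqrt NR)-\sqrt N\jb{R,\eta}_{H_\ka}
=\tfrac12\jb{\eta,B\eta}+V(\eta)+O\big(\dl_\eta^\varsigma(a^2+\mathcal X)\big).
\]
The field $\eta$ differs from $\zeta+aR$ by a constant of size $o(1)$.
Up to exponentially small errors, $BR=(p-1)(\ka^2-\partial_x^2)R$, which is orthogonal to $\zeta$. Hence
\[
\jb{\eta,B\eta}=\jb{\zeta,B\zeta}+(p-1)a^2\|R\|_{H_\ka}^2+o(1)(a^2+\mathcal X).
\]
By \eqref{VW} and \eqref{Wshift},
\[
|V(\eta)-W(\eta)|\le C\dl_\eta^{p-2}(a^2+\mathcal P^2),\qquad
|W(\eta)-W(\zeta)|\le C\eps\,(a^2+\g^{-1}+\mathcal X).
\]
Altogether,
\begin{equation}\label{Hexp}
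\Big|\mathcal H-\frac12\mathcal B(\zeta)-\frac b2(2ma)^2\Big|
\le\big(C\dl_\eta^\varsigma+o(1)\big)(a^2+\mathcal X)+\frac{C\eps}\g .
\end{equation}

Now fix $\zeta$, and change variables from $a$ to
\[
x(a)=M(\phi)-KN=(\sqrt N+a)^2\|\tilde R\|_{L^2}^2+2(\sqrt N+a)\jb{R,\zeta}+M(\zeta)-KN .
\]
By \eqref{balance}, $x(0)=\sqrt N(T+o(1))$, where $o(1)$ is deterministic.
In the range \eqref{supp}, $x'(a)=2m\sqrt N(1+O(\dl))$. Thus
\[
2m|a|\le\min\Big\{(1+C\dl)\big(|T|+o(1)+|x|/\sqrt N\big),\ C\dl\sqrt N\Big\},
\]
and therefore $(2ma)^2\le(1+C\dl)\bar T^2+C\dl|x|+1$.
Since $\ka_1>\bar\g$, we have $\int w(x)e^{C\dl|x|}dx\le C$ for small $\dl$. With \eqref{Hexp}, this proves \eqref{Fup}.

On the set in \eqref{Fas}, for bounded $x$, we have
$2ma=-T+o(1)$, $x'(a)=2m\sqrt N(1+o(1))$, $\dl_\eta\to0$ and $\Upsilon\to1$.
Large $|x|$ is controlled by the integrable majorant just found, and $\int w=2/(\ka^2-\g^2)$.
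This proves \eqref{Fas}. It also proves the last assertion, since $\eps/\g\to0$ in Regime I.
\end{proof}

\subsection{The Gaussian integral}

Identify $\T_\ell$ with $[-\frac\ell2,\frac\ell2)$ and extend functions by zero. Then
$\mathcal V=(\mathsf P\sqrt B\zeta,\sqrt b\,T)$ is a random vector in $L^2(\R;\R^d)\oplus\R$, and $\|\mathcal V\|^2=\mathcal B+bT^2$.

\begin{lemma}\label{LEM:gauss}
Under $\nu$, the vector $\mathcal V$ converges in law to a centered Gaussian vector $\mathcal V^\infty$, and
\begin{equation}\label{det}
\E e^{\frac12\|\mathcal V^\infty\|^2}=\big(\mathcal D\,b_\infty h'(\ka_1)/\ka_1\big)^{-1/2},
\qquad b_\infty=\lim b .
\end{equation}
Jointly with this, $\zeta^\sharp$ converges in law in $H^s$ to $\ka_1^{-1}\Pi\xi$, with $\xi$ independent of $\mathcal V^\infty$.
Finally, there is $q>1$ such that $\E_\nu e^{\frac q2(\mathcal B+b\bar T^2)}\le C$ for all small $\dl$.
\end{lemma}

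\begin{proof}
\emph{Convergence.}
Let $\mathcal V^0$ be defined like $\mathcal V$, but with $\zeta$ of law $\mu_\ka^\X$ and with $Y$ replaced by an independent $\mathcal N(0,v)$ variable.
The covariance kernel of $\mu_\ka^\X$ is the periodic Green function of $\ka^2-\partial_x^2$, minus $\frac{\mm}{\ka^2\ell}$, minus $\tilde R\otimes\tilde R/\|\tilde R\|_{H_\ka}^2$.
It is bounded. It converges locally uniformly to the covariance of the Ornstein--Uhlenbeck field on $\R$ conditioned to be $H_{\ka_1}$-orthogonal to $R_{\ka_1,\bar\theta}\,\mathbf e_1$.
Let $\mathcal V^\infty$ be the corresponding vector on the line.
Since $R$ and $B$ decay exponentially, the covariance of $\mathcal V^0$ converges weakly to that of $\mathcal V^\infty$, and so does its trace. Hence it converges in trace norm.

For $f_0$ smooth on $\T$, the variance of $\jb{f_0,\zeta^\sharp}$ under $\mu_\ka^\X$ tends to $\ka_1^{-2}\|\Pi f_0\|_{L^2}^2$.
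Its covariance with $\zeta(x)$ is $O(\ell^{-1/2})$, uniformly in $x$.
By \eqref{mgf}, the finite dimensional marginals of $(\mathcal V,\zeta^\sharp)$ under $\nu$ have the same limits as their Gaussian counterparts.
By \eqref{shift} and the Cameron--Martin theorem, the covariance of $\nu$ is at most $1+C\eps$ times that of $\mu_\ka^\X$. This gives tightness of $\mathcal V$ and of $\zeta^\sharp$.

\smallskip
\emph{Proof of \eqref{det}.}
In this step all objects are on the line, at the limiting parameters.
The negative eigenvalues of $-\partial_y^2-n(n+1)\sech^2y$, for real $n>0$, are simple and equal $-(n-j)^2$ for integers $0\le j<n$ \cite[\S23]{LL}.
In the variable $y=\ka x/\alpha$, the equation $B_{11}f=\tau(\ka^2-\partial_x^2)f$ reads
\[
(\alpha+1)(\alpha+2)\sech^2y\,f=\tau(\alpha^2-\partial_y^2)f .
\]
So the compact positive operator $(\ka^2-\partial_x^2)^{-1}B_{11}$ on $H_\ka$ has an orthonormal eigenbasis $(f_j)_{j\ge0}$ with eigenvalues
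\[
\tau_j=\frac{(\alpha+1)(\alpha+2)}{(\alpha+j)(\alpha+j+1)}.
\]
Here $\tau_0=p-1$ with $f_0\propto R$, and $\tau_1=1$ with $f_1\propto R'$.
In the second component the eigenvalues are $\tau_j/(p-1)$.
The conditioning removes $f_0\mathbf e_1$, and $\mathcal B$ omits $f_1\mathbf e_1$ and $f_0\mathbf e_2$.
Therefore $(\E e^{\mathcal B/2})^{-2}$ equals
\[
\prod_{j\ge2}\frac{(j-1)(j+2\alpha+2)}{(j+\alpha)(j+\alpha+1)}\;
\Big(\prod_{j\ge1}\frac{j(j+2\alpha+1)}{(j+\alpha)(j+\alpha+1)}\Big)^{d-1}=\mathcal D,
\]
by Euler's product for $\Gamma$.

After weighting by $e^{\mathcal B/2}$, the variable $T$ is a centered Gaussian of variance
\[
\Sigma=\bar\g v+4\sum_{j\ge2}\frac{\jb{R,f_j}^2}{1-\tau_j},
\]
because $\jb{R,f_1}=0$.
Differentiating the soliton equation gives $(\ka^2-\partial_x^2-B_{11})\partial_\ka R=-2\ka R$. Expanding $\partial_\ka R$ in the basis $(f_j)$, we find
\[
\frac{\partial_\ka m}\ka=-4\sum_{j\ne1}\frac{\jb{R,f_j}^2}{1-\tau_j}
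=\frac1b-4\sum_{j\ge2}\frac{\jb{R,f_j}^2}{1-\tau_j}.
\]
Since $h'(\ka)/\ka=\partial_\ka m/\ka-\bar\g v$, it follows that $1-b\Sigma=b\,h'(\ka)/\ka$.
This is positive by Lemma \ref{LEM:var}. The weighted mean of $e^{bT^2/2}$ is $(1-b\Sigma)^{-1/2}$, and \eqref{det} follows.

\smallskip
\emph{Integrability.}
As \eqref{det} is finite, the covariance of $\mathcal V^\infty$ has norm less than $1$.
By convergence in trace norm, $\E e^{\frac{q_0}2\|\mathcal V^0\|^2}\le C$ for some $q_0>1$ independent of $\dl$. Fix $q\in(1,q_0)$. We have
\[
e^{\frac{qb}2\bar T^2}\le C\int_{|\ld|\le C\dl\sqrt N}e^{\ld T-\frac{\ld^2}{2qb}}\,d\ld ,
\]
as is seen by keeping only those $\ld$ with the sign of $T$ and $qb\bar T\le|\ld|\le qb\bar T+1$.
Also, $e^{q\mathcal B/2}$ is an increasing limit of averages of $e^{\jb{f,\zeta}}$ over finite dimensional Gaussian vectors $f$.
In the range of integration, $|\ld|\sqrt\g\le C\dl\sqrt\ell$, so \eqref{mgf} applies.
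It bounds $\E_\nu e^{\ld T+\jb{f,\zeta}}$ by $C$ times the same expectation for the Gaussian variables that define $\mathcal V^0$, with $(\ld,f)$ multiplied by $1+C\dl$.
Integrating over all $\ld\in\R$ and over $f$, we get
\[
\E_\nu e^{\frac q2(\mathcal B+b\bar T^2)}\le C\,\E e^{\frac q2(1+C\dl)^2\|\mathcal V^0\|^2}\le C
\]
for small $\dl$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:sol}]
Fix $q_1\in(1,q)$. By \eqref{Fup}, \eqref{Xbd}, Lemma \ref{LEM:gauss} and H\"older's inequality, the first bound below holds if $\dl$ is small:
\begin{equation}\label{FLq}
\|F\|_{L^{q_1}(\nu)}\le Ce^{C\eps/\g},\qquad \E_\nu F\ge ce^{-C\eps/\g}.
\end{equation}
The second follows from \eqref{Fas}, since the set there has $\nu$-probability close to $1$ for large $n$ and small $\beta$.
By \eqref{FP} and \eqref{Zcirc},
\begin{equation}\label{ZA1}
\ZZ(\mathcal A_1)=(1+o(1))\,\ell\,|\mathbb S|\,\mathcal J\Big(\frac N{2\pi}\Big)^{d/2}\mathcal C\;\E_\nu F .
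\end{equation}
As $\g^{-1}\le\sqrt N$, this is $e^{N(J(r_1)+o(1))}$.

By \eqref{FP}, the law of $\phi$ conditioned on $\mathcal A_1$ is obtained by applying an independent uniform element of $\G$ to a sample of the normalized measure $\ZZ^\circ$.
Under the latter, $\zeta$ has density $F/\E_\nu F$ with respect to $\nu$, and
\begin{equation}\label{udec}
u=\g^{1/2}\Big(1+\frac a{\sqrt N}\Big)\Pi\big[\ell R(\ell\,\cdot)\big]+\g\zeta^\sharp .
\end{equation}
The Fourier coefficients of $\ell R(\ell\,\cdot)$ are bounded by $A$, and each is $A+o(1)$.
Hence $\ell R(\ell\,\cdot)-A\dl_0\to0$ in $H^s$.

\medskip\noindent
$\bullet$ {\bf Regime I.}
By \eqref{FLq}, $F$ is uniformly integrable. So \eqref{Fas} and Lemma \ref{LEM:gauss} give
\[
\|R\|_{H_\ka}\,\E_\nu F\longrightarrow
\frac2{\ka_1^2-1}\Big(\frac{\ka_1}{(p-2)h'(\ka_1)\mathcal D}\Big)^{1/2}.
\]
By \eqref{balance}, $\ka=\ka_1(\s_\beta)+O(\eps)$.
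Since $\ka_1(\s_\beta)$ is a critical point of $\Psi-I(\cdot,\s_\beta)$ and $\mathcal E'=O(\eps)$,
\[
\Psi(\ka)+\mathcal E(\ka)-I=\Phi_1(\s_\beta)+\mathcal E(\ka_1(\s_\beta))+O(\eps^2).
\]
Inserting these two formulas and \eqref{free} in \eqref{ZA1} gives \eqref{Z1}.

The limit of $F$ is a function of $\mathcal V^\infty$, which is independent of $\xi$.
So $\zeta^\sharp$ still converges in law to $\ka_1^{-1}\Pi\xi$ after weighting by $F/\E_\nu F$.
By Lemma \ref{LEM:F} and uniform integrability, $a/\sqrt N\to0$ in probability.
Thus \eqref{udec} converges in law to $\Pi(\ka_1^{-1}\xi+A\,\mathbf e_1\dl_0)$.
White noise is invariant under translations and under multiplication by $\omega\in\mathbb S$, so averaging over the group gives $Q^{\rm s}_\s$.

\medskip\noindent
$\bullet$ {\bf Regime II.}
By \eqref{supp}, the first term in \eqref{udec} is $O(\g^{1/2})$ in $H^s$.
By \eqref{FLq}, \eqref{tails} and H\"older's inequality, the event $\|\zeta^\sharp\|_{H^s}>\g^{-1/2}$ has probability at most $Ce^{(C\eps-c)/\g}$, which tends to $0$.
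Hence $\|u\|_{H^s}\le C\g^{1/2}$ with probability tending to $1$.
\end{proof}

\section{Remarks}

\noindent
$\bullet$ {\bf Odd powers.}
We complete the proof of Corollary \ref{cor}.
For $p=3,5$, the measure with $u^p$ is obtained from the measure with $|u|^p$ by inserting the weight $e^{-2V(\phi_-)}\le1$ and normalizing. Here $\phi_-$ is the negative part of $\phi$.

For $p=3$ we are in Regime I with $\theta=1/L$.
By Section 5, $\|\phi\|_{L^\infty}\le\Lambda$ with probability tending to $1$, and then $V(\phi_-)\le L^{-1/2}\Lambda^3$.
So the two measures are within $o(1)$ of each other in total variation.

For $p=5$ we are in Regime II, and $\eps/\g\le\eps\sqrt N\to0$.
By \eqref{FLq} and Lemma \ref{LEM:conc}, $\|\zeta\|_{L^\infty}\le\Lambda/4$ with probability tending to $1$.
If in addition the soliton has positive sign, then $\phi\ge-\Lambda$ and $V(\phi_-)\le N^{-1/2}\Lambda^5$.
The mean of the weight is therefore at least $\frac12-o(1)$.
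So the measure with $u^5$ is at most $2+o(1)$ times the measure with $|u|^5$, and it also converges to the point mass at $0$.

\medskip\noindent
$\bullet$ {\bf The local limit at the threshold.}
The proofs also identify the local limit in the case left open in \cite{FHT}, in the sense of finite dimensional distributions.
In Regime I, test $\phi$ against a fixed $f\in C_c^\infty(\R;\R^d)$.
Section 5 applies unchanged, with $v_0=\jb{f,(\ka_0^2-\partial_x^2)^{-1}f}$.
In Section 6, the uniform translation puts the support of $f$ at distance at least $\sqrt L$ from the soliton, with probability tending to $1$.
The soliton then contributes $o(1)$ to $\jb{f,\phi}$, and $\jb{f,\zeta}$ is asymptotically independent of $\mathcal V$.
Hence, in the setting of Theorem \ref{thm1}\,(iv), the local limit is the mixture, with the same weights, of the Ornstein--Uhlenbeck measures with covariances $(\ka_0^2-\partial_x^2)^{-1}$ and $(\ka_*^2-\partial_x^2)^{-1}$.
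At $\s_\beta=\s_*$, only the first is present if $p<4$, and only the second if $p\ge4$.

\end{document}
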